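\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Minimal solutions of the generalized Painlev\'e equation]{Minimal solutions of the generalized second Painlev\'e equation and their critical dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\Delta y+ty-2|y|^2y-\alpha=0$, $(t,x)\in\R\times\R^{n-1}$, governs the edge of the illuminated region in a nematic liquid crystal. For scalar $y$ and $\alpha=0$ we prove the counterpart of De Giorgi's conjecture and find its critical dimension. If $n\le6$, the only minimal solutions are, up to symmetries, the Hastings--McLeod solution and the two dimensional connecting solution. If $n\ge7$ there are others. For monotone minimal solutions the classification holds exactly when $n\le7$. Both thresholds are one less than for the Allen--Cahn equation. For vector valued $y$ we show that minimal solutions are one dimensional and have no zeros, in the plane for every $\alpha$, and in every dimension when $\alpha\ne0$.
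\end{abstract}

\maketitle

\section{Introduction}

When a laser beam illuminates a nematic liquid crystal cell near the Fr\'eedericksz transition, the molecules tilt inside a disc and remain almost undisturbed outside it. Clerc, Kowalczyk and Smyrnelis \cite{CKS1} describe this state by the global minimizers of
\[
\int_{\R^2}\frac12|\nabla u|^2-\frac{\mu}{2\epsilon^2}|u|^2+\frac1{4\epsilon^2}|u|^4-\frac a\epsilon f\cdot u ,
\]
where $\mu$ changes sign across a circle. Near a point of that circle they magnify lengths by $\epsilon^{-2/3}$ and amplitudes by $\epsilon^{-1/3}$. The limit solves, with $n=m=2$, the generalized second Painlev\'e equation
\begin{equation}\label{P}
\Delta y+ty-2|y|^2y-\alpha=0,\qquad y:\R^n\to\R^m .
\end{equation}
Here $\alpha\in\R^m$ is constant, $n\ge2$, and points are written $X=(t,x)\in\R\times\R^{n-1}$, with $t=-s_1$ in the notation of \cite{CKS1}. The same layer occurs at the edge of a Bose--Einstein condensate \cite{KS}. The limit is moreover \emph{minimal}: no compactly supported perturbation lowers the energy
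\[
\int\frac12|\nabla y|^2-\frac t2|y|^2+\frac12|y|^4+\alpha\cdot y .
\]
To know which structures can live in the layer one has to classify the minimal solutions. This is the aim of the present paper. No growth or symmetry assumption will be made.

The basic solution for $\alpha=0$ is the Hastings--McLeod solution $h$ of $h''+th-2h^3=0$. It satisfies $h>0$, $h'>0$ and
\begin{equation}\label{HM}
h(t)\sim\mathrm{Ai}(-t)\ \text{ as }t\to-\infty,\qquad h(t)=\sqrt{t/2}\,\big(1+O(t^{-3})\big)\ \text{ as }t\to\infty ,
\end{equation}
and these relations can be differentiated. Every real solution that tends to $0$ at $-\infty$ is determined by the limit $k$ of its ratio to $\mathrm{Ai}(-t)$, and it blows up if $|k|>1$ \cite{HM,DZ}. For general $\alpha$ we denote by $h_\alpha$ the largest positive entire solution of $u''+tu-2u^3+|\alpha|=0$ (cf.\ Lemma \ref{bound}). Minimal solutions of one variable were studied in \cite{CDKSV,So}, and equivariant vortex solutions in higher dimensions were constructed in \cite{Sm}.

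Our first result concerns maps. It plays the part that Mironescu's theorem \cite{Mi} plays for the Ginzburg--Landau equation.

\begin{theorem}\label{T1}
Let $m\ge2$ and let $y$ be a minimal solution of \eqref{P}.
\begin{itemize}
\item[(i)] If $\alpha=0$ and $n=2$, then $y=h(t)\,\omega$ for a constant unit vector $\omega$.
\item[(ii)] If $\alpha\neq0$, then $y=-h_\alpha(t)\,\alpha/|\alpha|$, whatever the dimension $n$.
\end{itemize}
\end{theorem}

This identifies all the limits in \cite[Theorem 1.1 (ii)]{CKS1}. It was conjectured there that the shadow vortex of a global minimizer takes its profile from \eqref{P}. By Theorem \ref{T1}, none of these limits contains a vortex.

The scalar equation with $\alpha=0$ has more minimal solutions, since its two phases $\pm h$ can only be joined through a wall. In \cite{CKS2} a solution $Y$ was constructed in the plane which is odd and strictly increasing in $x$, and tends to $\pm h(t)$ as $x\to\pm\infty$. It was proposed as the counterpart of the heteroclinic orbit of the Allen--Cahn equation, and shown to be minimal under odd perturbations. We call \emph{connecting solutions} the functions $Y(t,x\cdot e-c)$, where $e\in\R^{n-1}$ is a unit vector and $c\in\R$. Our main result is:

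\begin{theorem}\label{T2}
Let $m=1$ and $\alpha=0$.
\begin{itemize}
\item[(i)] If $n\le6$, the minimal solutions of \eqref{P} are exactly $h$, $-h$ and the connecting solutions.
\item[(ii)] If $n\ge7$, there are other minimal solutions. In $\R^7$ one of them changes sign and depends only on $t$ and $|x|$.
\end{itemize}
\end{theorem}

Monotonicity gains one dimension:

\begin{theorem}\label{T3}
Let $m=1$, $\alpha=0$, and let $e$ be a unit vector in the $x$ variables.
\begin{itemize}
\item[(i)] If $n\le7$, every minimal solution with $\partial_ey>0$ is a connecting solution. In particular this holds for every solution with $\partial_ey>0$ and $y(t,x+se)\to\pm h(t)$ as $s\to\pm\infty$.
\item[(ii)] If $n\ge8$, there is a minimal solution with $\partial_ey>0$ which is not a connecting solution.
\end{itemize}
\end{theorem}

For the Allen--Cahn equation the positive statements are Savin's theorems \cite{Sa}, valid for $n\le7$ and $n\le8$ respectively. The counterexamples are due to Liu, Wang and Wei \cite{LWW}, building on \cite{PW}, and to del Pino, Kowalczyk and Wei \cite{dPKW}. The reason for the loss of one dimension is that a wall at height $t$ has surface tension of order $t^{3/2}$. From far away it therefore behaves like a minimal hypersurface of fractional dimension
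\[
N:=(n-1)+\tfrac32 ,
\]
and Simons' threshold $4+2\sqrt2$ lies between $6.5$ and $7.5$. Cones for weights of this kind were studied by Dierkes \cite{D1,D2}. The weighted Simons inequality and the cone that we use come from his work.

The main difficulty is that near $t=0$ the weight degenerates and the wall ceases to be thin. We use improvement of flatness, as in \cite{Sa}, but we need neither a Harnack inequality nor the linearization around $Y$. Magnifying a flat interface by the inverse of its own height shows that it is single valued up to a much smaller error. The maximum principle then compares it with the solution of a linear Dirichlet problem (Lemma \ref{flat}). This gives sublinear growth of the interface, and we conclude by sliding, as Wang did in \cite{W}. For the limiting perimeter problem, boundary regularity with degenerate weights has also been studied by Gasparetto, Paiano and Velichkov; we prove what we need here.

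We do not treat the cases $m=1$, $\alpha\ne0$ and $m\ge2$, $\alpha=0$, $n\ge3$. Nor do we decide whether the solution in Theorem \ref{T3} (ii) has the limits $\pm h$.

Section \ref{general} collects bounds, comparison principles and compactness results. The three theorems are proved in Section \ref{proofs}.

\section{General properties of solutions and minimizers}\label{general}

We write $B(p,R)$ for balls, $B_R=B(0,R)$, and $t(p)$ for the first coordinate of $p$. We begin with a bound that holds for all entire solutions.

\begin{lemma}\label{bound}
The function $h_\alpha$ exists, $0<h_\alpha\le C(1+|t|)^{1/2}$, and $h_0=h$. Every entire solution of \eqref{P} satisfies $|y|\le h_\alpha$.
\end{lemma}

\begin{proof}
By Kato's inequality $|y|$ is a subsolution of $\Delta u+tu-2u^3+|\alpha|=0$. By the Keller--Osserman estimate this equation has a positive solution $u_R$ in $B_R$ which is infinite on $\partial B_R$. The quotient $(tu-2u^3+|\alpha|)/u$ decreases strictly in $u$, so $u_R$ lies above every nonnegative subsolution that is bounded in $B_R$. Thus $u_R$ decreases to a solution which is the largest nonnegative entire subsolution. Being the largest, it does not depend on $x$, and it is at least $h$. The Keller--Osserman estimate in unit balls bounds it by $C(1+t_+)^{1/2}$. If $\alpha=0$ it is bounded and satisfies $u''\ge|t|u$ for $t<0$, so it tends to $0$ at $-\infty$. Since it is entire and at least $h$, it equals $h$.
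\end{proof}

Put $y=h_\alpha w$, so that $|w|\le1$. Let $\omega=-\alpha/|\alpha|$, or any unit vector if $\alpha=0$. As in \cite{LM}, an integration by parts shows that $y$ is minimal if and only if $w$ is minimal for
\begin{equation}\label{J}
\cJ(w,G)=\frac12\int_Gh_\alpha^2|\nabla w|^2+h_\alpha^4(1-|w|^2)^2+|\alpha|h_\alpha|w-\omega|^2 .
\end{equation}
By Lemma \ref{bound} and interior estimates, $\cJ(w,B_R)$ grows at most polynomially.

\emph{In the rest of this section $m=1$ and $\alpha=0$.} The equation becomes
\begin{equation}\label{w}
\cL w+2w(1-w^2)=0,\qquad \cL=h^{-4}\dv(h^2\nabla\,\cdot\,),
\end{equation}
and solutions always take values in $[-1,1]$. Fix $\theta=9/10$. Where $|w|\ge\theta$ we have $\cL(1-|w|)\ge3(1-|w|)$. Hence, if $t(X)\ge1$, $r\le t(X)/2$ and $|w|\ge\theta$ in $B(X,r)$, then
\begin{equation}\label{decay}
1-|w(X)|\le Ce^{-c\,r\,h(t(X))}.
\end{equation}
By \eqref{HM} we can fix $T_0$ so large that $b=1/T_0$ and $\phi(t)=h(t+b)$ satisfy $4\phi^2\le b$ for $t\le-T_0$, and $\phi\le\frac32h$ for $t\ge-T_0$. The \emph{interface} of $w$ is
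\[
\Sigma(w)=\{t\ge-T_0,\ |w|\le\theta\}.
\]

\begin{lemma}\label{comp}
\begin{itemize}
\item[(i)] Let $w,\tilde w:\R^n\to[-1,1]$ be a smooth subsolution and a solution of \eqref{w}. If $w\le\tilde w$ on $K=\{t\ge-T_0,\ w\ge-\theta,\ \tilde w\le\theta\}$, then $w\le\tilde w$ in $\R^n$.
\item[(ii)] An entire solution with $w\ge\theta$ in a half-space $\{t>t_1\}$ is identically $1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\zeta=h(w-\tilde w)/\phi$ is bounded. A point where $\zeta>0$ is not in $K$. So either $t<-T_0$ there, or $w$ and $\tilde w$ have the same sign and modulus greater than $\theta$. In both cases
\[
\Delta\zeta+2\frac{\phi'}\phi\zeta_t\ge\big[b-2\phi^2+2h^2(w^2+w\tilde w+\tilde w^2)\big]\zeta\ge\frac b2\zeta .
\]
Since $t\phi'/\phi$ is bounded above, $\zeta\le C\epsilon$ at a positive maximum of $\zeta-\epsilon|X|^2$. Letting $\epsilon\to0$ gives $\zeta\le0$.

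(ii) The functions $\psi_s=\tanh(\int_0^th-s)$ are strict subsolutions, because $h'>0$. By \eqref{decay}, $t$ is bounded on $\{t\ge-T_0,\ w\le\theta\}$. So (i) gives $\psi_s\le w$ for large $s$. Suppose this holds for $s\ge s_*$ and fails along $s_k\uparrow s_*$. By (i) it fails at points with bounded $t$. Translating in $x$ and passing to the limit, we find a solution touched from below by $\psi_{s_*}$, which is impossible. Thus $\psi_s\le w$ for all $s$, and $w\equiv1$.
\end{proof}

Next we build curved barriers. For a function $U$ let
\[
\mathcal N(U)=\cL U+2(1-h^{-2}|\nabla U|^2)\tanh U .
\]
For $w=\tanh U$ the left side of \eqref{w} is $(1-w^2)\mathcal N(U)$. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,10]$ and to $0$ on $[20,\infty)$. Define the nondecreasing function
\[
\cT_\Lambda(U)=\chi\tanh U+(1-\chi)\operatorname{sgn}U,\qquad \chi=\chi(|U|/\ln\Lambda).
\]
Here $\Lambda$ is large, and is either constant or equal to $|X|^{3/2}$ in a region $t\ge c|X|$. Then $\cT_\Lambda(U)-\Lambda^{-3}$ \emph{is a strict subsolution} provided that
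\begin{equation}\label{sub}
|\nabla U|\le2h,\quad|\cL U|\le1,\quad\mathcal N(U)\ge10\Lambda^{-3}\qquad\text{on }\{|U|\le20\ln\Lambda\}.
\end{equation}
Indeed, with $v=\cT_\Lambda(U)$, the left side of \eqref{w} is at least $\Lambda^{-3}[10(1-v^2)+6v^2-2-o(1)]$.

The weighted mean curvature of the level sets of a function $\varphi$ is
\[
\cH\varphi=t^{-3/2}\dv\big(t^{3/2}\nabla\varphi/|\nabla\varphi|\big).
\]
Let $d$ be the signed distance to one of these level sets in the metric $h^2|dX|^2$, increasing with $\varphi$. Then $|\nabla d|=h$, so $\mathcal N(d)=\cL d$. On the level set, \eqref{HM} gives
\begin{equation}\label{Ld}
\cL d=h^{-1}\big(\cH\varphi+O(t^{-4})\big).
\end{equation}

\begin{lemma}\label{touch}
There is $L_0=L_0(n)$ with the following property. Let $w$ be a solution, $p\in\Sigma(w)$, $0<r\le t(p)/2$ and $L:=r\,h(t(p))\ge L_0$. Suppose that in $B(p,r)$
\[
\tfrac12\le|\nabla\varphi|\le4,\qquad|D^j\varphi|\le r^{1-j}\ \ (2\le j\le4),\qquad\cH\varphi\ge L^{-3/4}/r .
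\]
Then the maximum of $\varphi$ on $\Sigma(w)\cap B(p,r)$ is not attained at $p$.
\end{lemma}

\begin{proof}
Suppose it is. Rescale $B(p,r)$ to $B_1$, replace $\varphi$ by $(\varphi-\varphi(p))/r$, and put $\sigma=L^{-3/4}$. The metric becomes $L^2$ times a metric with uniform smooth bounds. For a small $c_1=c_1(n)$, the set $\{\varphi>0\}\cap B_{2c_1}$ lies in one component of $\{\varphi>0\}$. So we may assume that $w>\theta$ on it.

Let $\tilde\varphi=\varphi-c_2\sigma|X|^2$ with $c_2$ small, and $\lambda_0=c_1^2c_2\sigma/4$. For $|\lambda|\le\lambda_0$ let $d_\lambda$ be the signed distance to $\{\tilde\varphi=\lambda\}$. By \eqref{Ld}, $\cL d_\lambda\ge c\sigma/L$ on this level set. The bound persists, with a smaller $c$, where $|d_\lambda|\le20\ln L$, since this tube has Euclidean width $O(L^{-1}\ln L)=o(\sigma)$. By \eqref{sub}, $v_\lambda=\cT_L(d_\lambda)-L^{-3}$ is a strict subsolution in $B_{c_1}$.

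We have $v_\lambda<-1$ unless $\tilde\varphi\ge\lambda-\lambda_0/2$. If in addition $\lambda=\lambda_0$ or $|X|=c_1$, then $\varphi\ge\lambda_0/2$, and \eqref{decay} gives $w\ge1-Ce^{-c\sigma L}>v_\lambda$. Thus $v_{\lambda_0}<w$ in $\overline{B_{c_1}}$, and $v_\lambda<w$ on the boundary for all $\lambda$. Lowering $\lambda$, we obtain $w(0)>v_{-\lambda_0}(0)=1-L^{-3}>\theta$, a contradiction.
\end{proof}

We turn to the limiting problem in $\HH=\{t>0\}$. A vector is \emph{horizontal} if its $t$ component vanishes. A \emph{vertical plane} is a set $\{t\ge0,\ x\cdot e=c\}$. A set $E\subset\HH$ is \emph{minimizing} if it minimizes
\[
P(E,G)=\int_{G\cap\HH\cap\partial^*E}t^{3/2}
\]
under compact perturbations in $\HH$. Cutting along $\{t=\epsilon\}$ costs $O(\epsilon^{3/2})$, so $E$ then minimizes under all bounded perturbations. Comparison also gives
\begin{equation}\label{area}
P(E,B(p,R))\le CR^N\ \ (p\in\partial\HH),\qquad P(E,B_R\cap\{t<\epsilon\})\le C_R\,\epsilon^{3/2}.
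\end{equation}
We denote by $S(E)$ the closure in $\R^n$ of $\HH\cap\partial^*E$. Inside $\HH$, $P$ is the area for an analytic conformal metric, so the classical theory applies \cite{Si}. In particular $S(E)\cap\HH$ is analytic if $n\le7$, and in every dimension
\begin{equation}\label{mp}
\varphi|_{S(E)}\text{ has no local maximum at a point of $\HH$ where }\nabla\varphi\ne0,\ \cH\varphi>0 .
\end{equation}

We also use the convergence theorem for phase transitions \cite{Mo,Bo} together with the density estimates \cite{CC,V}, in the following form. Let $\epsilon_k\to0$, and let $b_k\to b_\infty>0$ smoothly on compact subsets of an open set. Let $w_k$, with $|w_k|\le1$, be minimal there for $\int\epsilon_kb_k^2|\nabla w|^2+\epsilon_k^{-1}b_k^4(1-w^2)^2$. Then a subsequence converges in $L^1_{\rm loc}$ to $2\chi_E-1$, where $E$ locally minimizes $\int_{\partial^*E}b_\infty^3$. Moreover $\{|w_k|\le\theta\}\to\partial E$ locally in Hausdorff distance. The next lemma extends this up to $\partial\HH$.

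\begin{lemma}\label{cpt}
Let $w_k$ be minimal solutions.
\begin{itemize}
\item[(i)] Let $p_k\in\partial\HH$ and $R_k\to\infty$. Along a subsequence, $w_k(p_k+R_k\,\cdot)\to2\chi_E-1$ in $L^1_{\rm loc}(\HH)$ with $E$ minimizing, and $(\Sigma(w_k)-p_k)/R_k\to S(E)$ locally in $\R^n$ in Hausdorff distance.
\item[(ii)] If $t(p_k)/R_k\to\infty$ and $R_kh(t(p_k))\to\infty$, the same holds in $\R^n$ with a minimizer of the usual perimeter.
\end{itemize}
The same is true for minimizing sets $E_k$, with $S(E_k)$ in place of $\Sigma(w_k)$ and no lower bound on $R_k$. In that case the rescaled perimeter measures converge too. All these statements are local.
\end{lemma}

\begin{proof}
Part (ii), and part (i) inside $\HH$, follow from the results just quoted. In (i) one takes $\epsilon_k=R_k^{-3/2}$ and $b_k=R_k^{-1/2}h(R_kt)$. By \eqref{area} no perimeter is lost at $\partial\HH$. It remains to show that the interfaces do not accumulate at a point of $\partial\HH\setminus S(E)$.

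For a small $c_0=c_0(n)<1/4$,
\begin{equation}\label{thin}
S(E)\cap B_1\subset\{t\le c_0\}\quad\Longrightarrow\quad S(E)\cap B_{3/4}=\emptyset .
\end{equation}
Otherwise pick $(t_0,x_0)\in S(E)\cap B_{3/4}$ with $t_0>0$. The function $\varphi=t-100c_0|x-x_0|^2$ has a positive interior maximum on $S(E)\cap B_1$. There $\cH\varphi\ge1/c_0-Cc_0>0$, contrary to \eqref{mp}. This settles the case of sets.

By \eqref{thin} and the convergence inside $\HH$, there is $R_1$ such that for minimal $w$, $p\in\partial\HH$ and $R\ge R_1$,
\[
\Sigma(w)\cap B(p,R)\subset\{t\le c_0R\}\quad\Longrightarrow\quad\Sigma(w)\cap B(p,R/2)\subset\{t\le c_0R/4\}.
\]
We iterate this in the balls $B(p',4^{-j}R)$, where $p'\in\partial\HH$ and $|p'-p|\le R/4$. It follows that $\Sigma(w)$ has no point with $R_1<t<R/4$ above such a $p'$.

Now let $X_k\in\Sigma(w_k)$ converge, after rescaling, to a point of $\partial\HH\setminus S(E)$. We apply the above at the projection of $X_k$ on $\partial\HH$, with $R$ a small fixed multiple of $R_k$. Then $t(X_k)\le R_1$. Horizontal translates of $w_k$ converge to an entire solution with $|w|\ge\theta$ for $t>R_1$, and $|w|\le\theta$ at some point. This contradicts Lemma \ref{comp} (ii).
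\end{proof}

\begin{lemma}\label{slab}
Let $E$ be minimizing. Its tangent sets at points of $\partial\HH$ and at infinity are cones. If a tangent cone at infinity is bounded by a vertical plane, then $S(E)$ is a vertical plane. In particular this holds if $S(E)\neq\emptyset$ lies between two parallel vertical planes.
\end{lemma}

\begin{proof}
We use a heat kernel, following an idea of Hamilton \cite{Ha}. The function $I(z)=\int_0^\pi e^{z\cos\beta}\sin^{1/2}\beta\,d\beta$ is even and strictly log-convex, and $I''+\frac3{2z}I'=I$. For $X_0=(t_0,x_0)\in\overline\HH$ and $s>0$ put
\[
G=s^{-N/2}\exp\Big(-\frac{t^2+t_0^2+|x-x_0|^2}{4s}\Big)I\Big(\frac{tt_0}{2s}\Big),\qquad\Theta(s)=\int_{S(E)}G\,t^{3/2}.
\]
Then $G_s=\Delta G+\frac3{2t}G_t+\frac G{2s}$. The field $\nabla G$ is tangent to $\partial\HH$, so the first variation of $P$ along it vanishes. With $\nu$ the unit normal and $\nu^t$ its $t$ component, this gives
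\[
\Theta'(s)=\int_{S(E)}\Big(D^2G(\nu,\nu)+\frac G{2s}\Big)t^{3/2}
=\int_{S(E)}\Big(\frac{(\nabla G\cdot\nu)^2}G+G\,\frac{(t_0\nu^t)^2}{4s^2}(\ln I)''\Big)t^{3/2}\ge0 .
\]
For $t_0=0$ the usual argument shows that tangent sets are cones.

For a vertical plane through $X_0$, $\Theta$ is a constant $\Theta_0$. Letting $s\to\infty$ shows that $\Theta_0$ does not depend on $X_0$. Now let $X_0\in\HH$ be a regular point of $S(E)$. Since $I(z)\sim cz^{-3/4}e^z$, the limit $\Theta(0+)$ does not depend on the direction of the tangent plane at $X_0$. So it equals $\Theta_0$. Under the hypothesis, also $\Theta(\infty)=\Theta_0$. Hence $\nu^t=0$ and $\nu\cdot(x-x_0)=0$ at all regular points. As $X_0$ is arbitrary, $S(E)$ is contained in a vertical plane, and therefore equals it. In the last assertion, the tangent cones at infinity have nonempty boundary by Lemma \ref{cpt}, and this boundary lies in a vertical plane.
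\end{proof}

The corresponding fact for the usual perimeter follows from the classical monotonicity formula: a nonempty minimizing boundary in a slab is a hyperplane.

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
We must show that $J(R)=\cJ(w,B_R)$ vanishes. Suppose it does not.

\emph{Step 1. If $\alpha=0$ and $n=2$, then $J(R)\ge cR^{1.02}$ for large $R$.}
Let $j$ be the energy density in \eqref{J}. With $z=t+ix$, consider the conformal vector field $Z=z+(R^2-z^2)/(10R)$. Its $t$ component is $Z^t=t+(R^2-t^2+x^2)/(10R)$. The equation gives
\[
\dv\big(jZ-h^2\partial_Zw\cdot\nabla w\big)=Z^t\frac{h'}h\big(h^2|\nabla w|^2+2h^4(1-|w|^2)^2\big)+\frac{h^4}2(1-|w|^2)^2\dv Z .
\]
On $\partial B_R$ the flux density is at most $|Z|j\le1.02Rj$. In $B_R$ we have $\dv Z>0$. The region $t<-R/20$ contributes $o(1)$, by \eqref{HM} and interior estimates. In the rest of $B_R$ we have $Z^t>0$, so the right side is at least $2Z^t(h'/h)j$. For $-R/20\le t\le\sqrt R$ the factor $2Z^th'/h$ is at least $c\sqrt R$. For $t\ge\sqrt R$ it is $(1+o(1))Z^t/t$, where $Z^t/t\ge1$ in $B_R$ and $Z^t/t\ge1.15$ in $B_{R/2}$. Hence
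\[
1.02\,RJ'(R)\ge(1-o(1))J(R)+0.14\,J(R/2).
\]
Choose $c$ so that $J(R)>cR^{1.02}$ on $[R_1/2,R_1]$, with $R_1$ large. Since $1.02^2<1+0.14\cdot2^{-1.02}$, there is no first $R>R_1$ at which equality holds.

\emph{Step 2.} We use the averaged projection of \cite{HKL}. Let $\epsilon=R^{-n-2}$ and $q\in\R^m$, $|q|\le1/2$. On the closed unit ball of $\R^m$ let $\Pi_q(v)$ be the radial projection from $q$ to the unit sphere, multiplied by $\min(1,|v-q|/\epsilon)$. Then
\[
|D\Pi_q(v)|\le C/\max(|v-q|,\epsilon),\qquad|\Pi_q(v)-v|\le C(1-|v|).
\]
Let $\lambda=R/\ln^3R$. Let $\zeta_1$ and $\zeta_2$ rise linearly from $0$ to $1$ as $|X|$ runs over $[R,R+\lambda/2]$ and $[R+\lambda/2,R+\lambda]$ respectively. Set
\[
v=\omega+\zeta_1(w-\omega),\qquad\tilde w=\zeta_2v+(1-\zeta_2)\Pi_q(v).
\]
Then $\tilde w=\omega$ in $B_R$ and $\tilde w=w$ outside $B_{R+\lambda}$. Moreover $|\tilde w-\omega|\le C|w-\omega|$, and $1-|\tilde w|\le C(1-|w|)$ unless $|v-q|<\epsilon$. We compare $w$ with $\tilde w$ and average over $q$. Since $m\ge2$,
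\[
J(R)\le C\ln R\,\Big(J(R+\lambda)-J(R)+\lambda^{-2}\int_{B_{R+\lambda}\setminus B_R}h_\alpha^2|w-\omega|^2\Big)+\frac CR .
\]
If $\alpha\ne0$, the term with the integral is at most $C(J(R+\lambda)-J(R))$, thanks to the last term of \eqref{J}. If $\alpha=0$ and $n=2$, it is $O(R\ln^3R)$, which is $o(J(R)/\ln R)$ by Step 1. In both cases $J(R+\lambda)\ge(1+c/\ln R)J(R)$ for large $R$. Thus $J(2R)\ge e^{c\ln^2R}J(R)$, contrary to polynomial growth.
\end{proof}

From now on $m=1$ and $\alpha=0$.

\begin{proof}[Proof of Theorems \ref{T2} (i) and \ref{T3} (i)]
The constants $w=\pm1$ are minimal by \eqref{J}. So is every solution with $\partial_ew>0$ and limits $\pm1$ in the direction $e$. Indeed, a minimizer in a ball with the boundary values of $w$ lies between two distant translates of $w$, and sliding them shows that it equals $w$. In particular the connecting solutions are minimal.

For the converse we need two lemmas. We say that $\Sigma$ is \emph{$(\eta,e)$-flat at $(p,R)$} if $\Sigma\cap B(p,4R)$ lies in a slab of width $\eta R$ orthogonal to the unit vector $e$.

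\begin{lemma}\label{flat}
There are $\eta_0,\delta\in(0,1/8)$ and $C$, depending only on $n$, with the following property. Let $E$ be minimizing and $w$ minimal. Let $\Sigma$ be $(\eta,e)$-flat at $(p,R)$, with $0<\eta\le\eta_0$, in one of these situations:
\begin{itemize}
\item[(a)] $\Sigma=S(E)$, $p\in\partial\HH$, and $e$ is horizontal;
\item[(b)] $\Sigma=\Sigma(w)$, $p\in\partial\HH$, $e$ is horizontal, and $\eta\ge R^{-1/4}$;
\item[(c)] $\Sigma=\Sigma(w)$, $T=t(p)>0$, $T^{-1/4}\le R\le T^{7/8}$, and $\eta\ge T^{-1/30}$.
\end{itemize}
Then $\Sigma$ is $(\delta^{9/10}\eta,e')$-flat at $(p,\delta R)$, where $|e'-e|\le C\eta$. In cases (a) and (b), $e'$ is horizontal.
\end{lemma}

\begin{proof}
Rescale $B(p,R)$ to $B_1$, and use coordinates $(z,s)\in e^\perp\times\R$. In cases (a) and (b), $t$ is one of the coordinates of $z$. Let the slab be $\{s_0\le s\le s_0+\eta\}$. We may assume that $\Sigma$ meets $B_{1/2}$, and we only consider its points in $B_3$. We shall fix a large $M$, put $\sigma=M^{-7}$, and then take $\eta_0$ small. We first treat (a) and (b).

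\emph{Step 1. The interface is almost a graph.} If $\eta_0$ is small, any two points of $\Sigma$ satisfy
\begin{equation}\label{graph}
|s-s'|\le\sigma(\eta+|z-z'|).
\end{equation}
Moreover, every point of $\Sigma\cap B_2$ is within $2M^5\eta$ of a point of $\Sigma$ with $t\ge M^5\eta$.

Indeed, \eqref{graph} is trivial if $|z-z'|\ge\eta/\sigma$. Suppose that one of the claims fails along a sequence with $\eta\to0$. Magnify by $1/\eta$ around the offending point. By Lemma \ref{cpt} the interfaces converge to a nonempty entire minimizing boundary, for $P$ or for the usual perimeter, which lies in a slab orthogonal to $e$. By Lemma \ref{slab} and the remark after it, this is a vertical plane or a hyperplane orthogonal to $e$. So both claims hold along the sequence, a contradiction.

Let $g(z)$ be the minimum of $s_0+\eta$ and $\inf_{(z',s')\in\Sigma}(s'+\sigma|z-z'|)$. Then $g$ is $\sigma$-Lipschitz, it takes values in $[s_0,s_0+\eta]$, and $|s-g(z)|\le\sigma\eta$ on $\Sigma$.

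\emph{Step 2. A linear problem.} Let $\Delta_*=\Delta_z+\frac3{2t}\partial_t$ and $\rho=1-|z|^2$. We have
\begin{equation}\label{lin}
\Delta_*\rho^{-1}\ge2\rho^{-3},\qquad\Delta_*t^{-1/4}=-\tfrac1{16}t^{-9/4}.
\end{equation}
Adding a small multiple of $t^{-1/4}$ shows that the maximum principle for bounded functions in the half-ball needs no condition on $\{t=0\}$. Hence $q\mapsto\Delta_*(\rho q)$ is injective, and so bijective, on the polynomials of bounded degree that are even in $t$. By the Weierstrass theorem there is therefore a polynomial $f$, even in $t$, with $\Delta_*f=0$ and $|f-g|\le\sigma\eta$ on $\{|z|=1,\ t\ge0\}$. It satisfies
\begin{equation}\label{der}
|D^jf|\le C\eta\rho^{-j}\qquad(1\le j\le4).
\end{equation}
For $j=1$ this follows by Bernstein's method from $\Delta_*|\nabla f|^2\ge2|D^2f|^2$. Horizontal derivatives commute with $\Delta_*$. Near $t=0$ the other derivatives are recovered from $f_t(t,\cdot)=-t\int_0^1\tau^{3/2}\Delta'f(\tau t,\cdot)\,d\tau$, where $\Delta'$ is the horizontal Laplacian.

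For $z_0$ on the half-sphere, $C\rho^{1/2}+|z-z_0|^{1/2}$ is a supersolution, and $|g(z)-g(z_0)|\le(\sigma\eta|z-z_0|)^{1/2}$. Consequently
\begin{equation}\label{collar}
|f-g|\le C(\sigma M)^{1/2}\eta=CM^{-3}\eta\qquad\text{on }\{t\ge0,\ 0\le\rho\le2M\eta\}.
\end{equation}

\emph{Step 3. Comparison.} On $D=\{\rho\ge M\eta,\ t\ge M\eta\}$ put
\[
F=f-\frac{\eta^2}\rho+A,\qquad A=2\eta\Big(\frac{M\eta}t\Big)^{1/4},\qquad\varphi=s-F(z).
\]
By \eqref{der}, $|D^jF|\le C(\eta\rho^{-j}+At^{-j})$. Therefore $|\nabla F|^2|D^2F|\le CM^{-1}(\eta^2\rho^{-3}+At^{-2})$. For large $M$, \eqref{lin} gives
\[
\sqrt{1+|\nabla F|^2}\;\cH\varphi\ge-\Delta_*F-|\nabla F|^2|D^2F|\ge\eta^2 .
\]
At points of $\Sigma$ over $D$ with $t\le2M\eta$ we have $A\ge\frac32\eta$, so $\varphi<0$. At those with $\rho\le2M\eta$ we have $\varphi\le2\eta/M$ by \eqref{collar}. If the maximum of $\varphi$ on the part of $\Sigma$ over $D$ exceeded $2\eta/M$, it would thus be attained at the centre of a ball of radius $\eta$ lying over $D$. In case (a) this contradicts \eqref{mp}. In case (b) it contradicts Lemma \ref{touch}, applied in the original variables with $r=\eta R$. Indeed $L\ge c(\eta R)^{3/2}$, so $\eta^3L^{3/4}\ge cR^{3/32}$ is large.

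The same argument applies from below. Thus $|s-f(z)|\le C\eta/M$ at the points of $\Sigma$ with $|z|\le3/4$ and $t\ge M^5\eta$. By Step 1 and \eqref{der} this extends to all of $\Sigma\cap B_{1/2}$. Hence
\[
|s-f(0)-\nabla f(0)\cdot z|\le C(\delta^2+M^{-1})\eta\qquad\text{on }\Sigma\cap B_{4\delta},
\]
and $f_t(0)=0$. We choose $\delta$ small and then $M$ large.

In case (c) we repeat the proof with $\Delta_z$ in the full ball in place of $\Delta_*$, with $A=0$, and with no condition on $t$. Step 1 uses Lemma \ref{cpt} (ii). The weight changes $\cH\varphi$ by $O(R/T)=O(T^{-1/8})=o(\eta^2)$. Finally $L\ge c\eta T^{1/4}$, so $\eta^3L^{3/4}\ge cT^{1/16}$ is again large.
\end{proof}

\begin{lemma}\label{bern}
Let $E$ be minimizing and $S(E)\neq\emptyset$. Suppose that $n\le6$, or that $n=7$ and $\chi_E$ is monotone in a horizontal direction $e$. Then $S(E)$ is a vertical plane.
\end{lemma}

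\begin{proof}
We argue by induction on $n$; for $n=1$, $S(E)$ is always empty. By Lemma \ref{slab} we may assume that $E$ is a cone. The hypersurface $S=S(E)\cap\HH$ is smooth. Let $\nu$ be its normal, $A=d\nu$, $k=\nu^t/t$, $a=3/2$ and $Q=|A|^2+ak^2$. The equation of $S$ is $\operatorname{tr}A+ak=0$.

At a point $p\neq0$ of $S(E)\cap\partial\HH$, tangent cones split off a line. By induction they are vertical planes. So we can iterate Lemma \ref{flat} (a) at all points of $\partial\HH$ near $p$. The flatness at scale $r$ is then $O(r^{9/10})$, in directions close to a fixed one. Interior regularity gives the first of the following bounds:
\begin{equation}\label{edge}
Q\le Ct^{-1/5}\ \text{ on }S\cap(B_2\setminus B_1),\qquad P\big(E,(B_2\setminus B_1)\cap\{t<\epsilon\}\big)\le C\epsilon^{5/2}.
\end{equation}
For the second, we cover this part of $S$ by $C\epsilon^{2-n}$ balls of radius $C\epsilon$ centred on $\partial\HH$, and use \eqref{area}.

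Let $\tau=\nabla_S\ln t$ and $\Delta_a=\Delta_S+a\tau\cdot\nabla$. Then $\nabla k=(A-k)\tau$ and $\nabla\tau=-kA-\tau\otimes\tau$. Simons' identity $\Delta_SA=\nabla^2\operatorname{tr}A+(\operatorname{tr}A)A^2-|A|^2A$ and its trace become
\[
\Delta_aA=a(\nabla k\otimes\tau+\tau\otimes\nabla k)-QA,\qquad\Delta_ak=-2\nabla k\cdot\tau-Qk .
\]
On a cone $|\nabla A|^2\ge|\nabla|A||^2+2|A|^2/|X|^2$ and $|\nabla k|\ge|k|/|X|$. Hence
\[
\tfrac12\Delta_aQ=|\nabla A|^2+3a|\nabla k|^2-Q^2\ge|\nabla\sqrt Q|^2+2Q/|X|^2-Q^2 .
\]
The stability inequality is $\int_S(|\nabla\zeta|^2-Q\zeta^2)t^a\ge0$. Applied to $\zeta\sqrt Q$, it yields
\begin{equation}\label{sim}
2\int_SQ\,\zeta^2|X|^{-2}t^a\le\int_SQ|\nabla\zeta|^2t^a .
\end{equation}
By \eqref{edge}, cutting off at $t\sim\epsilon$ costs $O(\epsilon^{5/2-2-1/5})\to0$. So \eqref{sim} holds for all $\zeta=\zeta(|X|)$ with compact support in $(0,\infty)$. If $Q\not\equiv0$, it reads $2\int\zeta^2r^{N-5}dr\le\int\zeta'^2r^{N-3}dr$. The sharp Hardy constant then forces $(N-4)^2\ge8$, which is false for $2\le n\le6$. Thus $Q\equiv0$.

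If $n=7$, the function $\nu\cdot e$ has one sign, is homogeneous of degree $0$, and solves $(\Delta_a+Q)(\nu\cdot e)=0$. Integrating over $S\cap\partial B_1$, as \eqref{edge} permits, gives $Q\,\nu\cdot e\equiv0$. By analyticity, on each component of $S$ either $Q\equiv0$ or $\nu\cdot e\equiv0$. In the second case the component is invariant under translations along $e$, and hence under dilations about the point $e\in\partial\HH$. It then lies in a tangent cone at $e$, which is a vertical plane. So again $Q\equiv0$.

Each component of $S$ is therefore a vertical plane through the origin. All of them contain the positive $t$ axis, so there is only one.
\end{proof}

Let now $w\not\equiv\pm1$ be minimal, with $n\le6$, or with $n=7$ and $w$ monotone. By Lemma \ref{comp} (ii), $\Sigma=\Sigma(w)$ is not empty. By Lemmas \ref{cpt} and \ref{bern} there are $R_k\to\infty$ and a horizontal unit vector $e$ such that $w(R_k\,\cdot)\to\operatorname{sgn}(x\cdot e)$ in $\HH$, and $\Sigma/R_k\to\{t\ge0,\ x\cdot e=0\}$.

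\emph{Flatness at all scales.} For each $p\in\partial\HH$, $\Sigma$ is $(\eta_k,e)$-flat at $(p,R_k)$ with $\eta_k\to0$. We iterate Lemma \ref{flat} (b). At the scale $R=\delta^jR_k\ge\eta_0^{-4}$ the flatness is $\max(\delta^{9j/10}\eta_k,R^{-1/4})$, and the direction has changed by at most $C(\eta_k+R^{-1/4})$. Letting $k\to\infty$, we find that
\begin{equation}\label{F1}
\Sigma\text{ is $(CR^{-1/4},e)$-flat at $(p,R)$ for all $p\in\partial\HH$ and $R\ge1$.}
\end{equation}
Let $p\in\Sigma$ with $T=t(p)$ large. By \eqref{F1}, $\Sigma$ is $(T^{-1/30},e)$-flat at $(p,R)$ for all $R\ge T^{7/8}$. Using Lemma \ref{flat} (c) $O(\ln T)$ times, we get
\begin{equation}\label{F2}
|(X-p)\cdot e|\le CT^{-1/30}\ln T\,\max(|X-p|,T^{-1/4})\qquad\text{for all }X\in\Sigma .
\end{equation}

\emph{Reduction to two variables.} Let $\xi$ be a horizontal unit vector with $\xi\cdot e>0$. Consider a line with direction $\xi$ at height $t\ge-T_0$. By \eqref{F1} and \eqref{F2}, it meets $\Sigma$ in a set of diameter at most $\ell(t)$, where $\ell$ is bounded and $\ell(t)\to0$ as $t\to\infty$. Beyond this set $w>\theta$, and before it $w<-\theta$. To see this, note that for each $\epsilon>0$ the far parts of the two regions $\{\pm x\cdot e\ge\epsilon|X|,\ t\ge-T_0\}$ miss $\Sigma$, and the sign of $w$ on them is that of the blow-down.

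Put $w^s=w(\cdot+s\xi)$. It follows that $K_s=\{t\ge-T_0,\ w\ge-\theta,\ w^s\le\theta\}$ is contained in $\{\ell(t)\ge s\}$. By Lemma \ref{comp} (i), $w\le w^s$ for large $s$. Suppose that this holds for $s\ge s_*>0$ and fails along $s_k\uparrow s_*$. Then it fails at points $X_k\in K_{s_k}$, and $t(X_k)$ is bounded. Translating horizontally, we obtain a limit solution with $w_\infty\le w_\infty^{s_*}$ and equality at a point $X_\infty$. By the strong maximum principle $w_\infty$ is periodic in the direction $\xi$. But $\pm w_\infty(X_\infty\pm s\xi)\ge\theta$ for $s>\sup\ell$, a contradiction.

So $\partial_\xi w\ge0$ for all horizontal $\xi$ with $\xi\cdot e>0$. Hence $w$ depends only on $t$ and $x\cdot e$.

\emph{Uniqueness in the plane.} We may now take $n=2$, with $w$ increasing in $x$. We claim that $x$ has a limit along $\Sigma$ as $t\to\infty$. Fix $T_1$ large and let $T_2\gg T_1$. Consider $\varphi=\pm x-F(t)$ on $\Sigma\cap\{T_1\le t\le T_2\}$, where
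\[
F(t)=T_1^{9/8}\big(t^{-1/8}+T_2^{-3/8}(T_2-t)^{1/4}\big).
\]
The function $F$ is decreasing, and it drops by at least $cT_1$ on $[2T_1,4T_1]$. By \eqref{F1}, the maximum of $\varphi$ is therefore not attained in $\{t\le2T_1\}$. For $t\le T_2-\frac12$,
\[
\cH\varphi\ge cT_1^{9/8}\big(t^{-17/8}+T_2^{-3/8}(T_2-t)^{-7/4}\big).
\]
With $r=c\min(t,T_2-t)$, this exceeds the threshold $Cr^{-7/4}t^{-3/8}$ of Lemma \ref{touch}. Hence the maximum is attained in $\{t\ge T_2-1\}$, where $x$ has oscillation $o(1)$ on $\Sigma$ by \eqref{F2}. Thus, for $(t,x)$ and $(T_2,x_2)$ in $\Sigma$ with $T_1\le t\le T_2$,
\[
|x-x_2|\le2T_1^{9/8}t^{-1/8}+o(1)\qquad\text{as }T_2\to\infty .
\]
This proves the claim.

The claim applies also to $\tilde w=Y/h$, whose limit is $0$. Translate $w$ so that its limit is $0$ as well. For the pair $w$, $\tilde w(t,x+s)$, the set $K$ of Lemma \ref{comp} is empty for large $s$. It is uniformly bounded when $s$ is positive and bounded away from $0$. If the sliding stopped at $s_*>0$, we would get $w=\tilde w(t,x+s_*)$, and the two limits would differ. So $w\le\tilde w$, and by symmetry $w=\tilde w$.
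\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} (ii)]
Adding dummy variables preserves minimality, so let $n=7$. Put $r=|x|$ and
\[
\cC=\{t>0,\ 10t^2>3r^2\},\qquad\Gamma=S(\cC).
\]
As in \cite{PW,LWW}, we shall trap a minimizer between barriers asymptotic to a cone.

\emph{Step 1. The cone.} We use subcalibrations, in the manner of \cite{DP}. Let $q_+=1-\frac3{10}r^2/t^2$ and $\Phi_+=t^4q_+$ in $\cC$. Let $q_-=1-\frac{10}3t^2/r^2$ and $\Phi_-=r^4q_-$ in $\HH\setminus\overline\cC$. A direct computation gives
\begin{align*}
|\nabla\Phi_+|^3\,\cH\Phi_+&=\tfrac3{10}\,t^8q_+(4+84q_++40q_+^2)>0,\\
|\nabla\Phi_-|^3\,\cH\Phi_-&=\tfrac{10}3\,r^8q_-(4+12q_-^2)>0 .
\end{align*}
If $\lambda\ge0$ and $G=\{\Phi_+>\lambda\}\setminus E$ is bounded, the divergence theorem shows that adding $G$ to $E$ lowers $P$ by at least $\int_Gt^{3/2}\cH\Phi_+$. The same holds for removing $\{\Phi_->\lambda\}\cap E$. We draw two conclusions.
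\begin{itemize}
\item $\cC$ is the only minimizer of $P$ among its bounded perturbations.
\item A minimizing set which differs from $\cC$, for large $|X|$, only within distance $C|X|^{-7/2}$ of $\Gamma$ is equal to $\cC$. Indeed $\Phi_\pm\to0$ at infinity in that region.
\end{itemize}

\emph{Step 2. Barriers.} Let $V=\{\operatorname{dist}(X,\Gamma)<|X|/10\}\subset\HH$ and $\Lambda=|X|^{3/2}$. Fix $\epsilon_0$ small and $\ell_0$ large. For $\ell\ge\ell_0$ let $\Gamma_\ell$ be the normal graph over $\Gamma\setminus B_{\ell/2}$, on the side of $\cC$, of
\[
\xi_\ell=\epsilon_0\ell^{9/2}|X|^{-7/2}+|X|^{-7/4}.
\]
On $\Gamma$ we have $Q=\frac{13}2|X|^{-2}$, so that
\[
-(\Delta_a+Q)|X|^{-\gamma}=-\big(\gamma^2-\tfrac{11}2\gamma+\tfrac{13}2\big)|X|^{-\gamma-2}.
\]
The coefficient equals $\frac12$ for $\gamma=\frac72$ and $\frac1{16}$ for $\gamma=\frac74$. The nonlinear terms are $O(\xi_\ell^2|X|^{-3})$. Hence the weighted mean curvature of $\Gamma_\ell$ is at least $c|X|^{-15/4}$.

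Let $d$ be the signed distance to $\Gamma_\ell$ in the metric $h^2|dX|^2$, positive on the side away from $\Gamma$. For $|d|\le30\ln\Lambda$, Taylor's formula gives
\[
\cL d=H-H_1d+O(\Lambda^{-3}d^2),
\]
where $H$ and $H_1$ are constant along the normal geodesics. By \eqref{Ld}, $H\ge c|X|^{-17/4}=c\Lambda^{-17/6}$. By scaling $H=O(\Lambda^{-1})$ and $H_1=O(\Lambda^{-2})$, and each derivative in this metric gains a factor $\Lambda^{-1}$. All bounds are uniform in $\ell$.

Let $\psi$ be the odd function with $\psi'(s)=-\cosh^4s\int_s^\infty u\cosh^{-4}u\,du$. It grows quadratically and solves $\psi''-4\psi'\tanh s=s$. For $U=d+H_1\psi(d)$ we obtain
\[
\mathcal N(U)=H+O(\Lambda^{-3}\ln^2\Lambda)\ge10\Lambda^{-3}.
\]
Thus $\underline w_\ell=\cT_\Lambda(U)-\Lambda^{-3}$, extended by $\operatorname{sgn}d-\Lambda^{-3}$, is a strict subsolution in $\overline V\setminus B_\ell$. Working on the other side of $\Gamma$ gives a strict supersolution $\overline w_\ell$.

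Let $d_0$ be the signed distance to $\Gamma$ in the same metric. Define $w_0=\cT_\Lambda(d_0)$ in $V\setminus B_{\ell_0}$ and $w_0=2\chi_\cC-1$ elsewhere outside $B_{\ell_0}$, and extend it smoothly. In the transition zones $d\le d_0-c|X|^{-5/4}$, while $|U-d|\le C|X|^{-3}\ln^2|X|$. Hence $\underline w_\ell<w_0<\overline w_\ell$.

\emph{Step 3. Minimizers in balls.} Let $w_R$ minimize $\cJ(\cdot,B_R)$ with $w_R=w_0$ outside $B_R$. The maximum and the minimum of two such minimizers are minimizers, so any two of them are identical or strictly ordered in $B_R$. A rotation in $x$ fixes the origin, and therefore $w_R$ depends only on $t$ and $r$.

We have $\cJ(w_R,B_{2R})\le\cJ(w_0,B_{2R})$, and the rescalings of $w_0$ are a recovery sequence for $\cC$. So every limit of $w_R(R\,\cdot)$ defines a set that agrees with $\cC$ outside $B_1$ and has no more perimeter. By Step 1 this set is $\cC$. By Lemma \ref{cpt}, $\Sigma(w_R)/R\to\Gamma$ locally in $B_1$.

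These interfaces do not accumulate at a point $X_0\in(\partial B_1\cap\HH)\setminus\Gamma$ either. If they did, $\varphi=|X|-c|X-X_0|^2$ would have local maxima on them near $X_0$, with $\cH\varphi\ge1$. The proof of Lemma \ref{touch} excludes this. Indeed, say $w_R=1$ outside the ball near $RX_0$. Then $w_R$ is a supersolution across the sphere, and that is all the proof uses.

\emph{Step 4. The minimizers stay near the cone.} For $\ell\in[\ell_0,R]$ consider the property
\[
\underline w_\ell<w_R<\overline w_\ell\ \text{ in }\overline V\cap\{\ell\le|X|\le R\},\qquad\Sigma(w_R)\cap\{\ell\le|X|\le R/2\}\subset V .
\]
It is open in $\ell$ and holds for $\ell=R$. Let $\ell_R$ be the left end of the maximal interval containing $R$ on which it holds. Suppose that $\ell_R\to\infty$ along a sequence. At $\ell=\ell_R$ the property fails at some point $X_R$ with $|X_R|\ge\ell_R$.

Since the barriers are strict, there are two possibilities. Either $X_R\in\Sigma(w_R)\setminus V$ and $|X_R|\le R/2$, or $X_R$ is a contact point lying on $\partial V$ or on $\{|X|=\ell_R\}$. In the second case $\operatorname{dist}(X_R,\Gamma)\ge c|X_R|$, and $w_R(X_R)$ differs from $2\chi_\cC(X_R)-1$ by at least $|X_R|^{-9/2}$. In view of \eqref{decay}, neither case can occur if, at the scale $|X_R|$, the phases converge to $\cC$ and the interfaces to $\Gamma$.

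By Step 3 this forces $|X_R|=o(R)$. Then $w_R(|X_R|\,\cdot)$ converges along a subsequence to a minimizing set in all of $\HH$. Because of the barriers, outside $B_2$ this set differs from $\cC$ only within distance $C|X|^{-7/2}$ of $\Gamma$; the second term of $\xi_\ell$ disappears in the limit. By Step 1 the set is $\cC$, and Lemma \ref{cpt} gives a contradiction.

So $\ell_R$ is bounded. A subsequence of $w_R$ converges to a minimal solution $v(t,r)$ which lies between $\underline w_\ell$ and $\overline w_\ell$ for some $\ell$. It changes sign, and by its symmetry it is not a connecting solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} (ii)]
It suffices to take $n=8$. We adapt an argument of Jerison and Monneau \cite{JM}. Write points as $(X,s)\in\R^7\times\R$, and let $v$ be the solution just constructed. By unique continuation, each of $v$, $1$ and $-1$ is the only minimizer in $B_R\subset\R^7$ with its own boundary values.

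Let $g_0(s)$ be smooth, odd and nondecreasing, with $g_0=1$ for $s\ge1$. For $L$ large put
\[
g_1(X,s)=\tfrac12(1+v(X))\,g_0(s+L)+\tfrac12(1-v(X))\,g_0(s-L),\qquad g_\tau=(1-\tau)g_0+\tau g_1 .
\]
By the sliding method \cite{BN}, for $\tau\in[0,1]$ equation \eqref{w} has exactly one solution $w_\tau$ in $B_R\times(-2L,2L)$ with boundary values $g_\tau$, and $\partial_sw_\tau>0$. By uniqueness, $w_\tau$ is minimizing, is invariant under $O(6)$, and depends continuously on $\tau$. Define $s_\tau$ by $w_\tau(0,s_\tau)=\tau v(0)$, and let $\mu(\tau)=\partial_sw_\tau(0,s_\tau)$.

Fix $R$ and let $L\to\infty$. Limits of translates of $w_\tau$ in $B_R\times\R$ are monotone and minimal. Their own limits as $s\to\pm\infty$ are minimizers in $B_R$. Hence such a limit is identically $\pm1$ if its lateral values are $\pm1$. This shows that $|s_\tau|\le3L/2$ for large $L$. For $\tau=1$, the limit around $s_1$ has $v$ as one of its two ends. It is therefore on one side of $v$, and it equals $v$ at the origin. So it is identically $v$, and $\mu(1)\to0$.

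On the other hand $\mu(0)\ge\mu_0>0$ for all large $R$ and $L$. Otherwise a limit of the odd solutions with $\tau=0$ would have $\partial_sw\equiv0$, and so $w\equiv0$. But $0$ is not minimal, by Lemma \ref{cpt}.

Fix $\mu_*\in(0,\mu_0)$ smaller than the minimum of $\partial_x(Y/h)(0,x)$ over the interval where $|(Y/h)(0,x)|\le|v(0)|$. For each large $R$ choose $L\ge R$ large and $\tau$ such that $\mu(\tau)=\mu_*$. Translating by $s_\tau$ and letting $R\to\infty$, we obtain an $O(6)$-invariant minimal solution $w$ in $\R^8$ with
\[
\partial_sw>0,\qquad|w(0)|\le|v(0)|,\qquad\partial_sw(0)=\mu_* .
\]
A connecting solution with this symmetry and monotonicity is a translate of $Y(t,s)$. This is excluded by the choice of $\mu_*$.
\end{proof}

\end{document}
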